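# Polymers with attractive interactions on hypercubic lattices: a proof of crystallization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study self-avoiding walks with attraction between first-neighbor monomers (Boltzmann factor $\omega$) and between bonds on opposite edges of elementary squares (Boltzmann factor $\kappa$). The phase diagram of this model has so far been obtained from treelike approximations and numerical work. We establish its strong-attraction part rigorously on the hypercubic lattice in every dimension $d\ge2$, for all $\omega\ge1$, all activities $x$ and all $\kappa\ge\kappa_0(d)$. A first-order transition leads directly from the non-polymerized phase to a dense phase with long-range orientational order. In contrast with the Husimi lattice solution, the dense phase also occurs for coordination numbers larger than four, and it is never saturated. On the square lattice the coexistence surface is $\ln(x\omega\kappa)=-[2/\pi+o(1)]\kappa^{-2}$ as $\kappa\to\infty$.

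## I. Introduction and definition of the model

Models of polymers in a poor solvent can often be solved on treelike lattices, but it is seldom known which features of these solutions survive on a regular lattice. Serra, Stilck, Cavalcanti and Machado [1] solved a model with monomer-monomer and bond-bond attraction on Husimi lattices built with squares. For coordination numbers $q>4$ they found only a non-polymerized and a regular polymerized phase. For $q=4$ and strong attraction between bonds they also found a dense phase, in which every site is visited. It coexists with the non-polymerized phase on the surface $2\kappa x^2\omega^2=1$.

On regular lattices, the bond-interacting model has been studied with transfer matrices [2,3], the Bethe approximation [4] and simulations [5]. These works differ on the multicritical points, but they support an anisotropic dense phase on the square lattice, and Refs. [4,5] find one on the cubic lattice too. The closest rigorous work is that of Hammond and Helmuth [6], who treat this interaction when it is weak. Collapse has been proved for restricted walks, such as prudent walks [7], and orientational order has been proved for attracting dimers [8,9]. We know of no earlier proof of the dense phase of the present model, or of the first-order transition into it.

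Here we prove both, on the lattice $\mathbb Z^d$, where $q=2d$. We use the contours of Pirogov-Sinai theory [10], with an induction on their size in the spirit of Zahradník [11]. The usual cluster expansion is not available, because the absence of closed rings couples defects at arbitrary distances. Two estimates replace it. The first shows that the rings created when a contour is erased can be reconnected at a cost which does not grow with the attraction. The second obtains surface-order bounds on partition functions from Shearer's entropy inequality [12].

The model is that of Ref. [1]. Self- and mutually avoiding walks, each with at least one bond, are placed in a cube $B\subset\mathbb Z^d$ of side $L$, with their endpoints on its surface. The grand partition function is

$$Y_L=\sum x^{N_b}\,\omega^{N_{im}}\,\kappa^{N_{ib}}. \tag{1}$$

Here $N_b$ counts the bonds, $N_{im}$ the pairs of first-neighbor monomers not joined by a bond, and $N_{ib}$ the pairs of bonds on opposite edges of an elementary square. We assume $\omega\ge1$ and write

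$$\rho_L=\frac{\langle N_b\rangle}{L^d},\qquad h=\ln[x(\omega\kappa)^{d-1}],\qquad \varepsilon=\kappa^{-(4d-6)}.$$

Throughout, $\kappa$ exceeds a constant depending only on $d$, and $C$ denotes constants depending only on $d$. Error terms in $L$, such as $O(L^{d-1})$, may also depend on $x$, $\omega$ and $\kappa$. The estimates are derived in Sec. II, and the precise results are stated and proved in Sec. III.

## II. Analysis of the model on the hypercubic lattice

Distances and connectedness of sets of sites refer to the maximum norm, while an edge always joins first neighbors. For a finite set $\Lambda$, let $\partial\Lambda$ be its sites at distance 1 from $\Lambda^c$, and let $\Lambda^\circ=\Lambda\setminus\partial\Lambda$. Its diameter is the number of sites along a side of the smallest cube containing it. A finite set $U$ is *simple* if $U$ and $U^c$ are connected. In that case $\partial U$ is connected [13], and

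$$\operatorname{diam}U\le|\partial U|,\qquad |U|\le|\partial U|\operatorname{diam}U. \tag{2}$$

**Spins and contours.** The spin $\sigma_y$ is the set of directions of the bonds at site $y$, and has zero or two elements. We write $\sigma_y=0$ for a vacancy, and $\sigma_y=i$ if both bonds are parallel to the axis $i$. In all configurations considered below, neighboring spins agree about the edge between them and no square carries four bonds. Longer rings are allowed for the moment.

For first neighbors $y,z$, let $4E_{yz}$ be the number of directions perpendicular to $z-y$ which belong to exactly one of $\sigma_y,\sigma_z$. Put $E=\sum E_{yz}$. Then $2E$ counts the pairs of opposite edges of squares of which exactly one is a bond. Let $N_0$ be the number of vacancies in the region considered, and $N_{01}$ the number of first-neighbor pairs with exactly one monomer. Up to surface terms,

$$N_{ib}=(d-1)N_b-E,\qquad N_{im}=(d-1)N_b-N_{01}/2 .$$

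The weight in Eq. (1) is therefore $e^{hL^d+O(L^{d-1})}$ times

$$w(\sigma)=e^{-hN_0}\,\omega^{-N_{01}/2}\,\kappa^{-E}. \tag{3}$$

In this section we take $h\ge-2$.

A site is *correct* if all spins within distance 1 of it equal the same $j\in\{0,\dots,d\}$. A *contour* $\gamma$ is a finite connected component of the incorrect sites, called its support, together with the spins on it. We denote its number of sites by $|\gamma|$. The finite components $U$ of the complement of the support are its *interiors*. They are simple, and together with the support they form the volume $V(\gamma)$. We have

$$\sum_U|\partial U|\le3^d|\gamma|,\qquad |V(\gamma)|\le|\gamma|\operatorname{diam}\gamma\le|\gamma|^2 .$$

Since $\partial U$ is connected and consists of correct sites, it carries a single spin value, the *label* of $U$. The exterior of $\gamma$ has a label for the same reason. A contour is *external* if it lies in no interior of another one. Volumes of distinct external contours are not adjacent. Unequal neighboring spins always belong to the same contour, so the weight (3) factorizes, and the support of $\gamma$ contributes $w(\gamma)\le e^{2|\gamma|}\kappa^{-E(\gamma)}$.

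**Energies of contours.** Every contour satisfies

$$E(\gamma)\ge \frac{|\gamma|}{4\cdot3^d}. \tag{4}$$

To see this, suppose that $E_{zz'}=0$ throughout the cube of side 3 centered at $y$. In this cube, the presence of a bond at $z$ in a direction $\pm e_k$ depends only on $z_k$. The number of bonds at $z$ is thus of the form $\sum_k n_k(z_k)$. This sum is even, and consecutive values of $n_k$ differ by at most one, so each $n_k$ is constant. If two of them were equal to 1, a square at $y$ would carry four bonds. Hence $y$ is correct. Every incorrect site therefore has a pair with $E_{zz'}\ge1/4$ within distance 1, which proves Eq. (4).

In the state $\sigma\equiv i\ge1$, a *flip* replaces the two bonds of a square by its other two edges. We also call the resulting contour a flip. It has diameter 4, no interior, and weight exactly $\varepsilon$. Every other contour with exterior label $i\ge1$ satisfies

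$$E(\gamma)\ge4d-5. \tag{5}$$

For the proof, take the configuration whose only contour is $\gamma$, and let $D$ be the finite set of edges on which it differs from $\sigma\equiv i$. A *layer* is the set of edges between two consecutive lattice hyperplanes, regarded as a copy of $\mathbb Z^{d-1}$. Then $2E(\gamma)$ is the sum over layers of the size of the edge boundary of $D$ in the layer.

All degrees of $D$ are even. Thus $D$ meets layers of at least two directions, and has an even number of elements in each layer. A subset of $\mathbb Z^{d-1}$ with at least two points projects onto a single point along at most one axis. Its edge boundary, which has even size, therefore has size at least $4d-6$. Hence $E(\gamma)$ is an integer not smaller than $4d-6$.

Equality requires exactly two layers, in which case $D$ is a disjoint union of parallel squares. With two or more squares no projection is a single point, so equality requires just one square. The constraint on the degrees then makes it a flip. This proves Eq. (5).

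We now fix the constants

$$K=70d,\qquad c_1=3^d+(d\,7^d+3)\ln K,\qquad c_2=c_1+2,$$

and define

$$\bar w(\gamma)=\kappa^{-E(\gamma)}\exp\big[(3+3^dc_2+d\,7^d\ln K)|\gamma|\big].$$

At most $e^{Cn}$ contours of size $n$ contain a given site in their volume. Summing over these contours and using Eqs. (4) and (5), we get for large $\kappa$ and every $R\ge0$

$$\sum\bar w\le5^{-d},\qquad {\sum}'|V|\,\bar w\le C\varepsilon,\qquad {\sum}''|V|\,\bar w\le Ce^{-R}\varepsilon/\kappa. \tag{6}$$

The second sum is restricted to nonzero exterior labels. The third is further restricted to contours of diameter larger than $R$ which are not flips.

**Partition functions with links.** The *roots* of a finite set $\Lambda$ are the sites within distance 3 of $\Lambda^c$, including those of $\Lambda^c$. Let $A$ be a finite set of edges, which we call *links*. Links have no weight and serve only to relax the exclusion of rings. The ensemble $\Omega^j(\Lambda;A)$ consists of the configurations such that:

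- $\sigma=j$ outside $\Lambda$, and $V(\gamma)\subset\Lambda^\circ$ for every contour;
- every monomer is joined to a root by a path of bonds and links.

Its partition function with the weight (3) is $Z^j(\Lambda;A)$, and we omit $A$ when it is empty. A subscript $R=0,1,\dots$ means that every contour must be a flip or have diameter at most $R$. By symmetry,

$$f_R=\limsup_{L\to\infty}L^{-d}\ln Z^i_R(B)\ge0$$

is the same for all $i\ge1$. The induction hypothesis $(H_R)$ is that

$$Z^j(U;A)\le K^{|A|}e^{c_2|\partial U|}Z^i(U) \tag{7}$$

for all simple $U$ of diameter at most $R$, all $A$, all $j\ge0$ and all $i\ge1$. It is vacuous for $R=0$. We assume it and derive its consequences, taking $i=1$.

**Removing a contour.** Fix $\Lambda$. Since $Z^1_R(\Lambda;A)$ takes finitely many values, $K^{-|A|}Z^1_R(\Lambda;A)$ attains a maximum over $A$. We claim that in the ensemble of any maximizing set $A$,

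$$\operatorname{Prob}(\gamma\text{ is an external contour})\le\bar w(\gamma). \tag{8}$$

Let $A_U$ be the links with both ends in the interior $U$ of $\gamma$. Let $A_\gamma$ be all the edges with both ends within distance 3 of the support, so that $|A_\gamma|\le d\,7^d|\gamma|$. Put $A'=(A\setminus\bigcup_UA_U)\cup A_\gamma$.

If $\gamma$ is external, the configuration in an interior $U$ with label $j$ belongs to $\Omega^j(U;A_U)$. This is because a path from $U$ to a root of $\Lambda$ meets a root of $U$ before it can leave $U$.

Now keep the spins outside $V(\gamma)$, set the spins of the support to 1, and fill each $U$ with any element of $\Omega^1(U)$. The result belongs to $\Omega^1_R(\Lambda;A')$, for three reasons.

- The links $A_\gamma$ form a connected graph which contains the roots of $U$ lying in $U$, so every monomer of $U$ is joined to this graph.
- A monomer outside $V(\gamma)$ either keeps its old path to a root or follows that path until it meets $A_\gamma$.
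- The graph $A_\gamma$ is itself joined to a root. Indeed, the support contained a monomer. Its old path either ends at a root in $V(\gamma)$, which must be within distance 3 of the support, or has a final portion outside $V(\gamma)$, which survives.

By Eq. (7), the total weight of the configurations in which $\gamma$ is external is therefore at most

$$w(\gamma)\,e^{3^dc_2|\gamma|}K^{\sum_U|A_U|}Z^1_R(\Lambda;A').$$

Maximality gives $Z^1_R(\Lambda;A')\le K^{|A'|-|A|}Z^1_R(\Lambda;A)$, and Eq. (8) follows.

**Removing a link.** We next show that a maximizing set must be empty, so that for all $\Lambda$ and $A$

$$Z^1_R(\Lambda;A)\le K^{|A|}Z^1_R(\Lambda). \tag{9}$$

The weighted maximum plays the role of the norm in the Kirkwood-Salsburg equations. The operation we use is the classical one for concatenating polygons [14]: if opposite bonds of a square lie on a ring and on a different chain, exchanging them for the other two edges splices the ring into that chain.

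Suppose that a maximizing set $A$ contains a link $ab$, and let $A^-=A\setminus\{ab\}$. Put $\ell=\lceil1/\varepsilon\rceil$, $a_s=a+se_1$ and $b_s=b+se_1$, for $0\le s\le\ell$. Call a configuration *exceptional* if one of the following holds:

- $a$ lies in the volume of an external contour;
- the volume of an external contour other than a flip is within distance 3 of some $a_s$;
- more than half of $a_0,\dots,a_{\ell-1}$ are within distance 3 of the volume of an external contour.

By Eqs. (6) and (8) and Markov's inequality, the probability of this is at most $C\varepsilon+C\ell\varepsilon/\kappa\le C/\kappa$.

Consider a configuration which is not exceptional and does not belong to $\Omega^1_R(\Lambda;A^-)$. Call a monomer *anchored* if bonds and links of $A^-$ join it to a root, and *floating* otherwise. The site $a$ is correct, so $\sigma_a=\sigma_b=1$. Since the link $ab$ is needed, it is not a bond, and so it is perpendicular to $e_1$. Exactly one of $a,b$ is floating, and all floating monomers are joined to it without using $ab$. Floating monomers lie on rings. All the sites $a_s,b_s$ are occupied, and only flips occur near them. There are two cases.

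(i) Some flip with a corner among the $a_s,b_s$ has one floating and one anchored bond. Undoing it splices a floating ring into an anchored chain. This produces an element of $\Omega^1_R(\Lambda;A^-)$ and divides the weight by $\varepsilon$. The flip has at most $16d\ell$ possible positions, and $\ell\varepsilon\le2$. These configurations thus weigh at most $32d\,Z^1_R(\Lambda;A^-)$.

(ii) There is no such flip. Consecutive sites $a_s,a_{s+1}$ are either bonded or lie on the two bonds of one flip, so all the $a_s$ have the same status. All the $b_s$ have the opposite status, and in particular no edge $a_sb_s$ is a bond. For at least $\ell/2$ values of $s$, the square $a_sb_sb_{s+1}a_{s+1}$ can be flipped to create a separate contour. This contour lies in $\Lambda^\circ$, because floating sites are not roots. The result belongs to $\Omega^1_R(\Lambda;A^-)$, has its weight multiplied by $\varepsilon$, and determines both $s$ and the original configuration. These configurations thus weigh at most $2Z^1_R(\Lambda;A^-)$.

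Adding the contributions and using maximality, we find

$$Z^1_R(\Lambda;A)\le\Big(\frac{32d+3}{K}+\frac C\kappa\Big)Z^1_R(\Lambda;A),$$

which is impossible for large $\kappa$. This proves Eq. (9), and shows that Eq. (8) holds for $A=\emptyset$.

**Surface bounds.** Let $\sigma$ be drawn from $\Omega^1_R(B)$. Write $\ln w(\sigma)=\sum_yu_y$, sharing each pair term equally between its two sites, so that $u_y\le2$. With $S$ denoting Shannon entropy, define

$$F(\Lambda)=S(\sigma_\Lambda)+\sum_{y\in\Lambda}\langle u_y\rangle .$$

Then $F(B)=\ln Z^1_R(B)$.

A *droplet* is an external contour together with all the spins in its volume. For $\Lambda\subset B$, let $\mathcal D$ be a family of droplets of $\sigma$ which includes all those meeting $\partial\Lambda$, and let $T$ be the union of their volumes. Let $\sigma'$ be the configuration which retains only the other droplets lying in $\Lambda$. The pair $(\mathcal D,\sigma')$ determines $\sigma_\Lambda$, so

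$$F(\Lambda)\le S(\mathcal D)+2\langle|T|\rangle+S(\sigma'|\mathcal D)+\langle\ln w(\sigma')\rangle. \tag{10}$$

Take as links the edges with both ends within distance 1 of $T$; there are at most $d\,3^d|T|$ of them. Every site of $T$ is linked to a monomer of $\sigma$. Every bond of $\sigma$ in $\Lambda$ is either a bond of $\sigma'$ or a link. Hence all monomers of $\sigma'$ are joined to roots of $\Lambda$. Suppose that $\sigma'$ always obeys the truncation at some level $r\le R$. The Gibbs variational inequality and Eq. (9) then bound the last two terms of Eq. (10) by $\ln Z^1_r(\Lambda)+C\langle|T|\rangle$.

Let $X$ be a fixed set which meets every droplet of $\mathcal D$. Let $v_y$ be the size of the volume of the droplet of $\mathcal D$ covering $y$, or zero if there is none. At most $e^{Cv}$ droplets of size $v$ cover $y$. Comparison with the weights $(te^{-C})^v$, for $0<t\le1/2$, bounds the entropy of this droplet by $2t+(C-\ln t)\langle v_y\rangle$. Therefore

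$$F(\Lambda)\le\ln Z^1_r(\Lambda)+\sum_{y\in X}\big[2t+(C-\ln t)\langle v_y\rangle\big]. \tag{11}$$

We use this inequality twice. First take $\Lambda=X=B$, and let $\mathcal D$ consist of the droplets of diameter larger than $r$ which are not flips. With $t=e^{-r}\varepsilon/\kappa$, Eqs. (6) and (8) give

$$0\le f_R-f_r\le C(r+\ln\kappa)\,e^{-r}\varepsilon/\kappa. \tag{12}$$

Next take $r=R$, $X=\partial\Lambda$ and $t=1/4$, and let $\mathcal D$ consist of the droplets meeting $\partial\Lambda$. This gives $F(\Lambda)\le\ln Z^1_R(\Lambda)+|\partial\Lambda|$.

Shearer's inequality [12] states that if a family of sets covers every site of $B$ at least $k$ times, the sum of their entropies is at least $kS(\sigma_B)$. Apply it to the translates of a fixed $\Lambda$ which meet $B$, with $k=|\Lambda|$. The sum of $F$ over these translates is then at least $|\Lambda|\ln Z^1_R(B)$. Only $O(L^{d-1})$ of them are not contained in $B$, and each of those has $F\le C|\Lambda|$. Letting $L\to\infty$, we obtain for every finite $\Lambda$

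$$\ln Z^1_R(\Lambda)\ge f_R|\Lambda|-|\partial\Lambda|. \tag{13}$$

For simple $U$ there is also an upper bound,

$$\ln Z^1_R(U)\le f_R|U|+c_1|\partial U|. \tag{14}$$

To prove it, let $B$ consist of $n$ cubic cells of side $s=\operatorname{diam}U+2\le3|\partial U|$. Place a translate $U_k$ of $U$ in the same position in each cell, away from the cell boundary, and put $\Lambda_0=B\setminus\bigcup U_k$.

Take as links all the edges with both ends within distance 3 of some $\partial U_k$. Add a segment of $s$ links in the direction $e_1$, starting from corresponding marked sites of the $\partial U_k$. Since $\partial U$ is connected, all these links are joined to $B^c$. Independent configurations in $\Lambda_0$ and in the $U_k$ therefore combine into an allowed configuration in $B$. By Eq. (9),

$$Z^1_R(U)^n\,Z^1_R(\Lambda_0)\le K^{(d\,7^d+3)n|\partial U|}Z^1_R(B).$$

We apply Eq. (13) to $\Lambda_0$, for which $|\partial\Lambda_0|\le|\partial B|+3^dn|\partial U|$, and let $n\to\infty$. This gives Eq. (14).

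**Empty interiors.** Put $g=\max(f_R,-h)$. For simple $U$ and every label $j\ge0$,

$$Z^j_R(U;A)\le K^{|A|}e^{g|U|+c_1|\partial U|}. \tag{15}$$

For $j\ge1$ this follows from Eqs. (9) and (14). For $j=0$ we use induction on $|U|$. Summing over the families $\Gamma$ of external contours, and applying Eq. (15) to their interiors, gives

$$Z^0_R(U;A)\le K^{|A|}e^{g|U|}\sum_\Gamma K^{-k(\Gamma)}\prod_{\gamma\in\Gamma}\bar w(\gamma),$$

where $k(\Gamma)$ counts the links with no end in any of the volumes. Each contour contains a monomer and is surrounded by vacancies. Its volume must therefore contain an end of a link or a root.

We first sum over the contours which touch links, examining the links in a fixed order. A link touches at most one volume, and we skip it if that volume has already been chosen. Otherwise it contributes at most $K^{-1}+2\cdot5^{-d}\le1$, by Eq. (6). The remaining contours contain roots, of which $U$ holds at most $5^d|\partial U|$. They contribute at most $(1+5^{-d})^{5^d|\partial U|}\le e^{|\partial U|}$. This proves Eq. (15).

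**Closing the induction.** The truncation at level $R$ has no effect inside a set of diameter at most $R+1$. Hence Eqs. (2), (13) and (15) imply $(H_{R+1})$, provided that

$$h+f_R(h)\ge-\frac1{R+1}. \tag{16}$$

By Eq. (3), $f_R$ is nonincreasing in $h$ and $h+f_R$ is nondecreasing, so both are 1-Lipschitz. The values $h\ge-2$ which satisfy Eq. (16) for all $R$ thus form a half-line $[h_c,\infty)$, which contains $0$.

On this half-line all our estimates hold for every $R$. They then hold without truncation, with $f=\lim f_R$ in place of $f_R$, and $h+f\ge0$. Summing freely over flips gives $f_0\le(d-1)\varepsilon$. Equation (12) then gives $f\le C\varepsilon$, so $h_c>-1$. It also gives $f-f_R\le1/(R+1)$ for all $R$. If $h_c+f(h_c)$ were positive, Eq. (16) would therefore hold for all $R$ slightly below $h_c$. We conclude that

$$h_c+f(h_c)=0. \tag{17}$$

**The original partition function.** For $h\ge h_c$ we finally show that

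$$\ln Y_L=(h+f)L^d+O(L^{d-1}). \tag{18}$$

Let $B^+$ be $B$ enlarged by three layers of sites. Restricting an element of $\Omega^1(B^+)$ to $B$ leaves no ring, and so gives a configuration of Eq. (1). The change of weight and the number of preimages are $e^{O(L^{d-1})}$. The lower bound follows from Eq. (13).

For the upper bound, define spins by adding an outward bond at each endpoint. Declare the sites of $\partial B$ incorrect, and let $G$ be the component of incorrect sites containing them. The components $U$ of $B\setminus G$ are simple. Each carries a label $j$, determined by the spins on $G$, and a configuration of $\Omega^j(U)$. By Eq. (15), their total weight is at most $e^{fL^d+3^dc_1|G|}$. The proof of Eq. (4) gives

$$E(G)\ge\frac{|G|-|\partial B|}{4\cdot3^d}.$$

There are at most $e^{Cn}$ choices of $G$ and its spins with $|G|=n$. The sum over $G$ is thus $e^{O(L^{d-1})}$, which proves Eq. (18).

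## III. Phase diagrams

For each $d\ge2$ there are constants $\kappa_0$ and $C$ such that, for all $\kappa\ge\kappa_0$ and $\omega\ge1$, the following statements hold with $x_c=e^{h_c}(\omega\kappa)^{-(d-1)}$.

1. *The polymerization transition is of first order.* The limit $p=\lim L^{-d}\ln Y_L$ exists for every $x>0$ and vanishes for $x\le x_c$. For $x<x_c$ we have $\rho_L\to0$. For $x>x_c$ we have $\liminf\rho_L\ge1-C\varepsilon/\kappa$.

2. *The polymerized phase is ordered.* For $x\ge x_c$ there are $d$ ordered states with the same free energy: in the ensemble $\Omega^i(B)$, $\operatorname{Prob}(\sigma_y=i)\ge1-C\varepsilon$ for all $y$ and $B$. In the symmetric ensemble of Eq. (1), for every $x>x_c$ and every $z\in\mathbb Z^d$,
$$\liminf_{L\to\infty}L^{-d}\sum_{y:\,y,y+z\in B}\operatorname{Prob}\big(\sigma_y=\sigma_{y+z}\in\{1,\dots,d\}\big)\ge1-C\varepsilon. \tag{19}$$

3. *The coexistence surface* obeys
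$$\frac2\pi-\frac C{\ln\kappa}\le-\kappa^{4d-6}\ln[x_c(\omega\kappa)^{d-1}]\le a_d+\frac C{\ln\kappa}, \tag{20}$$
where $a_2=2/\pi$ and $a_d=d-1$ for $d\ge3$. The same bounds hold for $\kappa^{4d-6}(p-h)$ at every $x\ge x_c$.

4. *The dense phase is not saturated.* At every finite activity, $\limsup\rho_L<1$.

**Statement 1.** Equation (18) gives $p=h+f$ for $h\ge h_c$. Since $Y_L\ge1$ increases with $x$, Eq. (17) gives $p=0$ for $h\le h_c$.

In $\Omega^1(B)$, vacancies occur only in droplets which are not flips. By Eqs. (6) and (8), their density at $h_c$ is at most $C\varepsilon/\kappa$. Jensen's inequality then yields

$$p(h)\ge(1-C\varepsilon/\kappa)(h-h_c)\qquad(h>h_c).$$

As $\ln Y_L$ is convex in $h$, every limit point of $\rho_L$ lies between the one-sided derivatives of $p$. Both assertions on the density follow.

**Statement 2.** The assertion on $\Omega^i(B)$ follows from Eqs. (6), (8), (13) and (14).

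To prove Eq. (19), fix $r\ge0$ and multiply the weight of every contour of diameter larger than $r$ by $e^{|\gamma|}$. The estimates of Sec. II apply to this modified model, with constants independent of $r$. Indeed, $\bar w$ already allows for the extra factor, and now $u_y\le3$. For $r<4$ the weight of a flip is multiplied by a constant, and we define $\ell$ with this new weight. The modification only increases the $f_R$, so Eq. (16) still holds for $h\ge h_c$.

Call the modified free energy $f^{(r)}$. For $r\ge4$ the two models coincide at truncation level $r$, so Eq. (12) bounds $f^{(r)}-f$. For $r<4$ we have $f^{(r)}\le C\varepsilon$. Consequently

$$\sum_{r\ge0}(f^{(r)}-f)\le C\varepsilon. \tag{21}$$

The upper bound in Eq. (18) holds for the modified model with $f^{(r)}$ in place of $f$. By Jensen's inequality, in the ensemble (1),

$$\Big\langle\sum_{\gamma:\ \operatorname{diam}\gamma>r}|\gamma|\Big\rangle\le(f^{(r)}-f)L^d+O(L^{d-1}), \tag{22}$$

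where the sum includes nested contours but not $G$. Inserting a factor $e^{|G|}$ instead shows that $\langle|G|\rangle=O(L^{d-1})$.

Fix a shortest lattice path from $0$ to $z$, with $k$ sites. Suppose that $y$ is incorrect or that $\sigma_y\ne\sigma_{y+z}$. Then the translate of the path starting at $y$ meets either $G$ or a contour whose volume contains $y$ or $y+z$. Indeed, all other contours can be erased without changing the spins at these two sites. A given contour accounts for at most

$$\min(2|V(\gamma)|,\,k|\gamma|)\le2|\gamma|\sum_{r=0}^{k-1}\mathbf 1[\operatorname{diam}\gamma>r]$$

such sites $y$, and $G$ accounts for at most $k|G|$. By Eqs. (21) and (22), their limiting density is at most $C\varepsilon$, whatever the value of $z$. Statement 1 bounds the density of vacancies, and Eq. (19) follows.

**Statement 3.** By Eq. (17), it suffices to estimate $f$. Color the squares of a lattice plane containing $e_1$ as a chessboard. Starting from $\sigma\equiv1$, any set of black squares may be flipped, since they share no edge.

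We use the usual correspondence between loops and clusters [15]. The white squares of the even rows are the vertices of an auxiliary square lattice, with one vertex for every four sites. Its edges are the black squares. A horizontal edge is present if its square is not flipped, and a vertical edge is present if its square is flipped. Rings of the polymer correspond to the finite clusters and the bounded faces of this graph. In particular, a spanning tree of a box gives a configuration without rings.

Let $T_L(v)=\sum v^n$, where the sum is over the spanning trees of a box of side $L+O(1)$ in the original units, and $n$ is the number of flips. For edge weights $\alpha$ and $\beta$ in the two directions, the logarithm of the spanning-tree sum per vertex tends to the average of $\ln[\alpha(2-2\cos k_1)+\beta(2-2\cos k_2)]$ over $[0,2\pi]^2$ [16]. Here $\alpha=1/v$ and $\beta=v$, with an additional factor $v$ per vertex. Integrating over $k_1$ gives

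$$\lim_{L\to\infty}\frac{\ln T_L(v)}{L^2}=\frac1{4\pi}\int_0^{2\pi}\operatorname{arsinh}\Big(v\sin\frac k2\Big)dk=\frac v\pi+O(v^3). \tag{23}$$

For the lower bound, call a flip *isolated* if no other flip of its plane is within distance 4. Let $m$ be the number of flips which are not isolated. Each isolated flip may be left in place or moved one step along $e_1$, onto a white square. This changes no connection between chains, and all the resulting configurations are distinct.

Edge boundaries are subadditive, so the layer formula for $E$ shows that $n$ flips have weight at least $\varepsilon^n$. This also holds when they lie in several parallel planes. Each plane away from the surface thus contributes to $Z^1(B)$ a factor of at least

$$P=\sum_{\rm trees}(2\varepsilon)^n2^{-m}.$$

Define $\theta$ by $2^{1/\theta}=\varepsilon^{-1/2}$. Hölder's inequality gives

$$T_L(2\varepsilon)\le P^{1-\theta}\Big[\sum(2\varepsilon)^n\varepsilon^{-m/2}\Big]^\theta .$$

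Extend the last sum to all sets of black squares, and group the flips into clusters by joining those within distance 4. A single flip has weight $2\varepsilon$, and a cluster of $k\ge2$ flips has weight $(2\sqrt\varepsilon)^k$. The sum is therefore at most $e^{C\varepsilon L^2}$. With Eq. (23), this proves that in every dimension

$$f\ge\Big(\frac2\pi-\frac C{\ln\kappa}\Big)\varepsilon .$$

For the upper bound, Eq. (12) gives $f\le f_0+C\varepsilon\kappa^{-1}\ln\kappa$, and we already know that $f_0\le(d-1)\varepsilon$.

When $d=2$, take a configuration of $\Omega^1_0(B)$ and move each white flip one step along $e_1$, onto a black square. The flips are at least 4 apart, so the connections are unchanged. An image with $n$ flips has at most $2^n$ preimages. Every ring contains a root in $B$, so there are $O(L)$ rings. The auxiliary graph in a box containing the flips can therefore be turned into a spanning tree by changing $O(L)$ edges. Hence

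$$Z^1_0(B)\le e^{O(L\ln L)}\,T_L(2\varepsilon),$$

and $f_0\le2\varepsilon/\pi+O(\varepsilon^3)$. This completes the proof of Eq. (20).

**Statement 4.** Take $h\ge h_c$, and let $n$ be the number of external flips in the ensemble $\Omega^1(B)$. Apply Eq. (10) with $\Lambda=B$, and with $\mathcal D$ the droplets which are not flips. As in Eq. (12), its first two terms add up to at most $C\varepsilon\kappa^{-1}L^d\ln\kappa$.

Now $w(\sigma')=\varepsilon^n$. Comparison with independent flips of weight $\varepsilon/4d$ gives

$$S(\sigma')+\langle n\rangle\ln(\varepsilon/4d)\le\varepsilon L^d/4 .$$

Therefore

$$f\le\frac\varepsilon4+\frac{C\varepsilon\ln\kappa}{\kappa}+\ln(4d)\liminf_{L\to\infty}\frac{\langle n\rangle}{L^d}.$$

Since $f\ge\varepsilon/2$, the flips have positive density.

A flip consists of two facing hairpins. If it is at distance at least 10 from $B^c$, we may retract one hairpin by one step, leaving two vacancies. The result stays in $\Omega^1(B)$, and its weight is multiplied by at least some $\lambda(x,\omega,\kappa)>0$. The new configuration and one marked vacancy determine the old one up to $C$ choices. Thus

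$$\langle N_0\rangle\ge\frac\lambda C\,\big[\langle n\rangle-O(L^{d-1})\big].$$

It follows that the left derivative of $p$ is smaller than 1 at every $h>h_c$. By convexity, both one-sided derivatives are smaller than 1 at every $h$, which proves the statement.

## IV. Conclusion

For strong attraction between bonds, the model on a hypercubic lattice passes from the non-polymerized phase directly to an orientationally ordered dense phase, through a first-order transition. At $x_c$ the empty state coexists with $d$ ordered states. Equation (19) excludes an isotropic polymerized phase at any higher activity, however strong the attraction between monomers.

For $q=4$ this confirms the direct first-order transition found on the Husimi lattice [1]. Three other features of that solution do not carry over to regular lattices. The dense phase exists for every $q=2d$, as Refs. [4,5] suggested for the cubic lattice. It contains a positive density of vacancies at every finite activity. Finally, on the square lattice $x_c\omega$ behaves as $\kappa^{-1}$ rather than $(2\kappa)^{-1/2}$, since the Husimi lattice retains only half of the interacting squares. The first correction to this behavior comes from hairpin pairs. Its coefficient is $2/\pi$, instead of the value 1 for independent defects, because rings are excluded.

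Our argument requires large $\kappa$, and we have not tried to obtain a realistic value of $\kappa_0$. It concerns polydisperse chains with endpoints on the surface, as in Ref. [1]. It does not reach the multicritical points at intermediate attraction, so the question raised there of two distinct tricritical points in two dimensions is not settled here.
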